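\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hh}{\hat h}

\title{K3 surfaces and unirationality of Siegel modular threefolds of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the primes $p$ for which the moduli space of
$(p,p)$-isogenies of principally polarized abelian surfaces is
unirational. They are the primes $p\le 13$, and for these the space is
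unirational over~$\Q$. For $p=5,7,11,13$ we show that a cyclic cover of
degree $(p-1)/2$ is rational, by writing down a family of elliptic K3
surfaces of Picard number $17$ and discriminant $2p^2$. In particular,
the $(11,11)$- and $(13,13)$-isogenies with field of moduli $\Q$ are
Zariski dense in their moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

The modular curve $X_0(p)$ is rational exactly when $p$ is $2$, $3$,
$5$, $7$ or $13$. This classical fact is the geometric background to
Mazur's theorem on isogenies of elliptic curves over~$\Q$. No analogue
of Mazur's theorem is known for abelian surfaces. The purpose of this
paper is to settle the geometric question in dimension two.

Let $\A_2$ be the coarse moduli space of principally polarized abelian
surfaces. For a prime $p$, let $\A_0(p)$ be the coarse moduli space over
$\Q$ of pairs $(A,G)$, where $A$ is such a surface and $G\subset A[p]$
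is a maximal isotropic subgroup, that is, the kernel of a
$(p,p)$-isogeny. Its complex points form the quotient of the Siegel upper
half space by $\Gamma_0(p)\subset\Sp_4(\Z)$. Adding a generator of
$\bigwedge^2G$, taken up to sign, gives for odd $p$ a cyclic cover
$\A^\sharp(p)\to\A_0(p)_\C$ of degree $(p-1)/2$.

\begin{theorem}\label{main}
The threefold $\A_0(p)$ is unirational over $\C$ if and only if
$p\le13$, and in that case it is unirational over $\Q$. For
$p=5,7,11,13$ the complex threefold $\A^\sharp(p)$ is rational.
\end{theorem}

\begin{corollary}\label{dense}
For $p=5,7,11,13$, the points $(A,G)\in\A_0(p)(\Q)$ for which the
geometric endomorphism ring of $A$ is $\Z$ are Zariski dense in
$\A_0(p)$.
\end{corollary}

Each such point gives two curves of genus $2$ with rational Igusa--Clebsch
invariants whose Jacobians are $(p,p)$-isogenous. The curves and the
isogeny can be defined over a quadratic field. We do not determine when
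Mestre's obstruction \cite{Me} to defining them over $\Q$ vanishes, nor
whether $\A_0(p)$ itself is rational.

The proof identifies $\A^\sharp(p)$ with a moduli space of K3 surfaces
whose N\'eron--Severi lattice has rank $17$ and discriminant $2p^2$. For
$p=7,11,13$ we choose on these surfaces an elliptic fibration with
reducible fibers $\I_5,\I_4,\I_3,\I_3,\I_2,\I_2$ and two orthogonal
sections of small height. In suitable coordinates, the conditions for
such a fibration to exist are linear in the unknowns. A second genus-$1$
fibration, whose Jacobian has fibers of types $\mathrm{II}^*$ and
$\mathrm{III}^*$, shows that the resulting map to $\A_0(p)$ is defined
over~$\Q$.

The negative half of Theorem~\ref{main} is not new. It follows from
Ibukiyama's formula \cite{Ib} for the dimension of the space of cusp forms of weight $3$
on $\Gamma_0(p)$; see also Poor and Yuen \cite{PY}. That formula shows
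that the geometric genus vanishes exactly for $p\le13$, which leaves
unirationality undecided in this range. The case $p=2$ is classical, and
the case $p=3$ is contained in the parametrization of Bruin, Flynn and
Testa \cite{BFT}. We know of no earlier proof for any $p\ge5$. Examples of
isogenies of larger degree appear in work of Flynn \cite{Fl} and in the
computations of van Bommel, Chidambaram, Costa and Kieffer \cite{BCCK}.
The parallel question for polarizations of type $(1,p)$ was answered by
the results of Gritsenko \cite{Gr} and of Gross and Popescu \cite{GP},
together with earlier work for $p\le7$.

The technique of parametrizing a moduli space of abelian surfaces through
a well-chosen elliptic fibration on an associated K3 surface is due to
Elkies \cite{El2} for Shimura curves, and to Elkies and Kumar \cite{EK}
for Hilbert modular surfaces. We also use Kumar's formula \cite{Ku} for
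the K3 surface attached to a curve of genus $2$. Our Weierstrass
equations are versions of Tate's normal form, which Elkies \cite{El1}
used to exhibit sections of small height.

Section~\ref{K3} collects what we need about elliptic K3 surfaces.
Section~\ref{siegel} describes $\A^\sharp(p)$ in terms of lattices, and
treats $p\le3$ and $p\ge17$. Section~\ref{method} reduces
Theorem~\ref{main} and Corollary~\ref{dense} to the construction of four
families of surfaces. The last four sections construct them, one level
at a time.

\section{Elliptic K3 surfaces and abelian surfaces}\label{K3}

All fields in this paper have characteristic $0$. We refer to \cite{Hu}
for the Torelli theorem and other standard facts about K3 surfaces. The
hyperbolic plane is denoted $U$, and $L(n)$ is the lattice $L$ with its
form multiplied by $n$.

\subsection{Heights}

Let $X\to\Proj^1$ be an elliptic K3 surface with zero section $O$. We
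number the components of an $\I_n$ fiber by $\Z/n\Z$, and record a
component only up to sign. If a section $R\ne O$ meets non-identity
components only in multiplicative fibers, its height is \cite{Sh}
\begin{equation}\label{height}
\hh(R)=4+2\,(R\cdot O)-\sum_v \frac{i_v(n_v-i_v)}{n_v},
\end{equation}
where $R$ meets component $i_v$ of the fiber $\I_{n_v}$. Consider the
lattice spanned by $O$, the components of some fibers $\I_{n_v}$, and
some independent sections. It has the form $U\oplus W(-1)$, where $W$ is
positive definite and contains $\bigoplus A_{n_v-1}$. If the sections
meet the identity components of all other fibers, then $\det W$ is
$\prod n_v$ times the determinant of their height pairing matrix.

\subsection{A Weierstrass form}

Each of our surfaces will have an equation
\begin{equation}\label{weier}
y^2+a_1xy+a_3y=x^3+a_2x^2,\qquad P=(0,0),
\end{equation}
where $a_i$ is a polynomial in $t$ of degree at most $2i$. We regard
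$a_i$ as a binary form of degree $2i$, so that its order of vanishing at
$t=\infty$ is $2i-\deg a_i$. An isomorphism between two equations of
this shape that preserves $O$ and $P$ is a scaling
$(x,y)\mapsto(\lambda^2x,\lambda^3y)$. If both define K3 surfaces then
$\lambda$ is constant. Put
\[
h=a_3/a_2,\qquad g=a_1-h,\qquad
\psi=2y+a_1x+a_3,\qquad \xi=a_1y-3x^2-2a_2x.
\]
A section passes through a singular point of a fiber of \eqref{weier}
where $\psi$ and $\xi$ both vanish on it. If that fiber has type $\I_n$,
the section meets component $\min(v(\psi),n/2)$, where $v$ is the order
of vanishing \cite[\S5]{Si}. Since $\psi(P)=a_3$, the section $P$ meets
the identity component wherever $a_3\ne0$. For a second section $Q$,
intersecting \eqref{weier} with the line through $P$ and $Q$ gives
\begin{equation}\label{sum}
x(P+Q)=-a_3\,y(Q)/x(Q)^2 .
\end{equation}

\begin{lemma}\label{fibers}
Let $v$ be a point of $\Proj^1$. In cases \textup{(b)}--\textup{(e)},
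assume that $v(a_1)=0$ and $v(a_2)=1$. Under each of the following
conditions, the fiber at $v$ and the component met by $P$ are as shown.
\[
\begin{array}{llcc}
&\text{condition}&\text{fiber}&P\\ \hline
\textup{(a)}& v(a_3)=k\ge1,\ \ v(a_2)=v(a_1^2+4a_2)=0 & \I_{2k}&k\\
\textup{(b)}& v(g)=v(h)=0 & \I_3&1\\
\textup{(c)}& v(g)=0,\ \ v(h)=1 & \I_5&2\\
\textup{(d)}& v(g)\ge1,\ \ v(a_2-gh)=1 & \I_4&1\\
\textup{(e)}& v(g)\ge1,\ \ v(a_2-gh)\ge2,\ \
   v\big(h^2(a_2-gh)+a_2^2\big)=2 & \I_5&1
\end{array}
\]
\end{lemma}

\begin{proof}
In every case $c_4=(a_1^2+4a_2)^2-24a_1a_3$ is a unit, so the fiber has
type $\I_n$ with $n=v(\Delta)$. We have
$\Delta/a_3^2\equiv-a_2(a_1^2+4a_2)^2 \pmod{a_3}$, which gives (a). We
also have
\[
\Delta=a_2^3h^2D,\qquad D=-(g+h)^3g+a_2(h^2+20gh-8g^2)-16a_2^2 .
\]
In (b) and (c) the factor $D$ is a unit. In (d) and (e), $h$ is a unit,
and up to terms of order $3$,
\[
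D\equiv h^2(a_2-gh)-3g^2h^2+20a_2gh-16a_2^2 .
\]
So $v(D)=1$ in (d). In (e) the last three terms add up to $a_2^2$ to the
same order, so $v(D)=2$. The components follow from $\psi(P)=a_2h$.
\end{proof}

\begin{lemma}\label{node}
Suppose that $\psi(Q)$ and $\xi(Q)$ vanish at $t=t_0$, with derivatives
$\psi'$ and $\xi'$ there. Let
$q(X,Y)=Y^2+a_1XY-(a_2+3x(Q))X^2$, with coefficients evaluated at $t_0$.
If $q$ is nondegenerate and $q(\psi',-\xi')\ne0$, then the fiber at $t_0$
has type $\I_2$, and $Q$ meets component $1$. These conditions hold if
all the data are defined over $\Q$, $\psi'\ne0$, and the discriminant of
$q$ is not a square in $\Q$.
\end{lemma}

\begin{proof}
Put $X=x-x(Q)$, $Y=y-y(Q)$ and $\tau=t-t_0$. The surface is singular at
the origin, with quadratic part $q(X,Y)+\tau(\xi'X+\psi'Y)$. The
determinant of this form is a nonzero multiple of $q(\psi',-\xi')$. So
the surface has an ordinary double point at the node of a nodal cubic.
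For the last statement, note that $q$ then has no nontrivial rational
zero.
\end{proof}

\subsection{Curves of genus $2$}

We use the following theorem of Kumar \cite{Ku}. Let $C$ be a curve of
genus $2$ with Igusa--Clebsch invariants $I_2,I_4,I_6,I_{10}$. Then the
K3 surface
\begin{equation}\label{kumar}
y^2=x^3-t^3\Big(\frac{I_4}{12}t+1\Big)x
+t^5\Big(\frac{I_{10}}4t^2+\frac{I_2I_4-3I_6}{108}t+\frac{I_2}{24}\Big)
\end{equation}
and the Jacobian of $C$ are related by a Shioda--Inose structure. In
particular their transcendental lattices are Hodge isometric.

An elliptic K3 surface over a field $K$, with a section and with fibers
of types $\mathrm{II}^*$ and $\mathrm{III}^*$, can be put in the form
\eqref{kumar} over $K$: move these fibers to $\infty$ and $0$ and rescale
$x,y,t$. Such a surface therefore determines a point of $\A_2(K)$.

\section{Siegel modular threefolds of prime level}\label{siegel}

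We first dispose of the known cases of Theorem~\ref{main}. The curves
$y^2=x(x-1)(x-\alpha)(x-\beta)(x-\gamma)$ have rational $2$-torsion, and
show that $\A_0(2)$ is unirational over $\Q$. The three-parameter family
of \cite{BFT} does the same for $\A_0(3)$.

For $p\ge7$, put $\epsilon_d=1+\big(\frac{-d}{p}\big)$. Ibukiyama's formula
\cite{Ib} can be written
\[
\dim S_3(\Gamma_0(p))=\frac{(p+1)(p^2-35p+516)}{2880}
+\frac{p-23}{36}\,\epsilon_3+\frac{2p-25}{96}\,\epsilon_1
-\frac{\epsilon_1\epsilon_3}{12}-\eta_8-\eta_5 .
\]
Here $\eta_8=\frac12,\frac14,\frac14,0$ for $p\equiv1,3,5,7\pmod 8$,
while $\eta_5=\frac45$ for $p\equiv1\pmod5$ and $\eta_5=0$ otherwise. The
dimension is $1$ for $p=17$ and $19$. For $p\ge23$ the first term is at
least $2$, and the others add up to at least
$-\frac13-\frac12-\frac45>-2$. A nonzero cusp form of weight $3$ gives a
nonzero holomorphic $3$-form on every smooth projective model
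\cite[Chapter III]{Fr}. Hence $\A_0(p)$ is not even uniruled for
$p\ge17$.

From now on $p\ge5$. Let $V=\Z^4$ have symplectic basis
$e_1,e_2,f_1,f_2$. Give $\bigwedge^2V$ the wedge pairing for which
$e_1\wedge f_1+e_2\wedge f_2$ has square $2$, and let
$T_1\cong U^2\oplus\langle-2\rangle$ be the orthogonal complement of this
vector. Thus $T_1$ is the primitive second cohomology of a principally
polarized abelian surface. The exterior square identifies the Siegel
upper half space with a component $\D$ of the period domain of $T_1$. It
identifies $\Sp_4(\Z)/\pm1$ with $O^+(T_1)/\pm1$, where $O^+$ is the
subgroup preserving $\D$; see \cite[\S1]{GH}.

Let $\varepsilon=e_1\wedge e_2$, and choose
$\varepsilon'=\pm f_1\wedge f_2$ with $\varepsilon\cdot\varepsilon'=1$.
The group $\Gamma_0(p)$ is the stabilizer of the plane
$G_0=\langle e_1,e_2\rangle\subset V/pV$. The cover $\A^\sharp(p)$
belongs to the subgroup $\Gamma^\sharp(p)$ of elements that send
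$\varepsilon$ to $\pm\varepsilon$ modulo $p$. Define
\[
T_p=\{x\in T_1: x\cdot\varepsilon\equiv0 \bmod p\}
\cong U(p)\oplus U\oplus\langle-2\rangle,\qquad
N_p=U(p)\oplus E_8(-1)\oplus E_7(-1).
\]
The $p$-part of $T_p^*/T_p$ has exactly two isotropic lines, spanned by
$\varepsilon'$ and $\varepsilon/p$. So $T_p$ has exactly two even
overlattices of index $p$, one of which is $T_1$. They are exchanged by
the reflection $\iota\in O^+(T_p)$ that swaps $\varepsilon$ and
$p\varepsilon'$. Let $\widetilde O^+(T_p)$ be the subgroup of $O^+(T_p)$
acting trivially on $T_p^*/T_p$.

\begin{proposition}\label{group}
We have $\A^\sharp(p)=\widetilde O^+(T_p)\backslash\D$. In particular
$\iota$ acts on $\A^\sharp(p)$. The plane $G_0$ is the only maximal
isotropic subgroup of $V/pV$ fixed by $\Gamma^\sharp(p)$.
\end{proposition}

\begin{proof}
An element of $\widetilde O^+(T_p)$ preserves $T_1$ and fixes
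$\varepsilon$ modulo $pT_1$. Conversely, an element of $O^+(T_1)$ that
fixes $\varepsilon$ modulo $pT_1$ preserves $T_p$, and acts trivially on
the isotropic line $T_1/T_p$. It then acts trivially on the other
isotropic line, which is dual to the first, and hence on $T_p^*/T_p$.
This proves the first claim.

A plane other than $G_0$ contains a vector $w\notin G_0$. As $u$ runs
over the unipotent elements of $\Gamma^\sharp(p)$ that fix $e_1$ and
$e_2$, the differences $uw-w$ fill out $G_0$. So such a plane is not
fixed.
\end{proof}

\begin{proposition}\label{lattice}
An even lattice $N$ of signature $(1,16)$ with discriminant group
$\Z/2\Z\times(\Z/p\Z)^2$ is isomorphic to $N_p$. If it is primitively
embedded in the K3 lattice, its orthogonal complement is isomorphic to
$T_p$.
\end{proposition}

\begin{proof}
The two discriminant forms on $\Z/2\Z$ have signatures $\pm1$ modulo $8$.
The split and nonsplit forms on $(\Z/p\Z)^2$ have signatures $0$ and $4$.
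By Milgram's formula the sum must be $1-16\equiv1$. This determines the
discriminant form of $N$, which is therefore that of $N_p$. The
complement then has the signature and discriminant form of $T_p$. These
invariants determine an even indefinite lattice whose rank exceeds the
number of generators of its discriminant group by at least $2$
\cite[Corollary 1.13.3]{Ni}.
\end{proof}

\section{Method of construction}\label{method}

We now describe how to parametrize $\A^\sharp(p)$.

\subsection*{Step 1}
We choose an elliptic fibration. For a vector of $E_8\oplus E_7$, let $i$
and $j$ be the coefficients of the two trivalent simple roots. Take the
sublattice $W$ of index $p$ on which $(i,j)$ lies in the span of
\[
(1,1),(5,-2)\ \ (p=7),\qquad (1,-2),(5,1)\ \ (p=11),\qquad
(2,1),(5,-4)\ \ (p=13).
\]
The lattice $U\oplus W(-1)$ leads us to look for fibers
$\I_5,\I_4,\I_3,\I_3,\I_2,\I_2$ and two orthogonal sections $P,Q$ of
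heights $i^2/30+j^2/12$. For $p=5$ a single section suffices. This step
only explains our choices, and the proofs do not depend on it.

\subsection*{Step 2}
We write down an equation \eqref{weier} over $\Q(\alpha,\beta,\gamma)$,
together with a list of labeled multiplicative fibers and, for $p\ge7$, a
second section $Q$. We determine the types of these fibers by
Lemmas~\ref{fibers} and~\ref{node}, and check that $P$ and $Q$ pass
through no singular point of any other fiber.

Each condition to be checked is either an identity, which we prove for
all values of the parameters, or the nonvanishing of a rational function
of the parameters. For conditions of the second kind one numerical example
suffices. All of them then hold on a nonempty open subset
$S\subset\mathbb A^3_\Q$, which we shrink whenever convenient. The
labeled fibers will have at least $13$ non-identity components, whereas
a rational elliptic surface has at most $8$. So \eqref{weier} is minimal,
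and we obtain a smooth projective family of K3 surfaces $X_s$ over $S$.

\subsection*{Step 3}
Let $N$ be the lattice spanned by $O$, the given sections and the
components of the labeled fibers. We call the family \emph{admissible of
level $p$} if the following hold.
\begin{enumerate}
\item[(i)] The labeled fibers lie over $\Q(S)$-rational points, and the
component group of each is generated by one of the given sections.
\item[(ii)] The lattice $N$ has rank $17$ and discriminant group
$\Z/2\Z\times(\Z/p\Z)^2$.
\item[(iii)] A point $s\in S(\C)$ is determined by the isomorphism class
of the elliptic surface $X_s$ with its given sections and labeled fibers.
\end{enumerate}
For $p\ge7$ and the six fibers of Step 1, condition (ii) follows from
\begin{equation}\label{test}
\hh(P+Q)=\hh(P)+\hh(Q),\qquad 720\,\hh(P)\,\hh(Q)=2p^2,
\end{equation}
provided that $p$ divides the numerators of both heights. Indeed, the root
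lattice has determinant $720$, which is prime to $p$. So it splits off
over $\Z_p$, with complement
$\langle\hh(P)\rangle\oplus\langle\hh(Q)\rangle$.

\subsection*{Step 4}
We apply the following proposition.

\begin{proposition}\label{criterion}
An admissible family of level $p$ gives a birational map
$S_\C\dashrightarrow\A^\sharp(p)$ whose composite with the projection to
$\A_0(p)$ is defined over $\Q$.
\end{proposition}

\begin{proof}
We first show that $N$ is primitive in $H^2(X_s,\Z)$. If it is not, its
saturation contains it with index $p$. The saturation then has the form
$U\oplus W'(-1)$, with $W'$ even and positive definite of rank $15$ and
determinant $2$. Such a lattice $W'$ is the complement of a root in an even
unimodular lattice of rank $16$, so it contains $E_8$ or $D_{14}$. Thus
$X_s$ has an additive fiber with at least $8$ non-identity components,
besides the labeled fibers. Its Picard number is then at least $2+13+8$,
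which is impossible.

By Proposition~\ref{lattice}, $N\cong N_p$ and $N^\perp\cong T_p$. By
(i), all the curves spanning $N$ are defined over $K=\Q(S)$. So monodromy
acts trivially on $N$, and acts on $T_p$ through $\widetilde O^+(T_p)$.
Proposition~\ref{group} gives a period map $f\colon S_\C\to\A^\sharp(p)$,
which is algebraic by Borel's theorem \cite{Bo}.

If $f(s)=f(s')$, there is a Hodge isometry
$H^2(X_s,\Z)\to H^2(X_{s'},\Z)$ that is the identity on $N$. In
particular $X_s\cong X_{s'}$. A K3 surface carries only countably many
elliptic fibrations with chosen sections and labeled reducible fibers. So
by (iii) the fibers of $f$ are countable. Both spaces have dimension $3$,
hence $f$ is dominant and $\NS(X_{\overline K})=N$. After shrinking $S$,
some class in $N$ is ample on every $X_s$. By the Torelli theorem the
isometry above is then induced by an isomorphism. This isomorphism
respects the fibration, the sections and the labels, so $s=s'$.
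Therefore $f$ is birational.

It remains to descend to $\Q$. Take an isotropic basis vector of the
summand $U(p)$ of $N_p$, and move it by the Weyl group and a sign to a
nef class $F'$. Then $F'\cdot N=p\Z$ and
$F'^\perp/\Z F'\cong E_8(-1)\oplus E_7(-1)$. The class $F'$ is
represented by a divisor over $K$. So it defines a genus-$1$ fibration
$X_K\to\Proj^1_K$ of multisection index $p$, with fibers of types
$\mathrm{II}^*$ and $\mathrm{III}^*$. Its Jacobian fibration $J$ is a K3
surface over $K$ with the same fiber types. By \eqref{kumar}, $J$ gives a
rational map $\kappa\colon S\dashrightarrow\A_2$ defined over $\Q$.

For very general $s$, the transcendental lattice of $X_s$ embeds Hodge
isometrically in that of $J_s$, with index equal to the multisection
index $p$ (see \cite{Ke} or \cite[Chapter 11]{Hu}). So $\kappa(s)$ is the
period point of one of the two overlattices of $T_p$. Since $S$ is
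irreducible, one of $f$ and $\iota\circ f$ lifts $\kappa$. Replacing $f$
by $\iota\circ f$ if necessary, we may assume that $f$ does.

Let $f_0\colon S_\C\to\A_0(p)_\C$ be the composite map. For every
automorphism $\sigma$ of $\C$, the conjugate $f_0^\sigma$ is again a lift
of $\kappa$. Over a small Zariski open subset of $S$, lifts of $\kappa$
correspond to maximal isotropic subgroups of $V/pV$ fixed by monodromy.
Because $f$ is birational, the monodromy group is $\Gamma^\sharp(p)/\pm1$.
By Proposition~\ref{group} there is only one lift. Hence
$f_0^\sigma=f_0$ for all $\sigma$, and $f_0$ is defined over $\Q$.
\end{proof}

Theorems~\ref{t5}--\ref{t13} below provide admissible families of levels
$5$, $7$, $11$ and $13$. Together with Section~\ref{siegel}, they prove
Theorem~\ref{main}. They also give the corollary, as follows.

\begin{proof}[Proof of Corollary~\ref{dense}]
Let $H$ be the image of the \'etale fundamental group of $S$ acting on
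$H^2(X_{\overline K},\Z_\ell(1))$. For $s$ outside a thin subset of
$S(\Q)$, the absolute Galois group of $\Q$ maps onto $H$
\cite[\S10.6]{Se}. These $s$ are Zariski dense by Hilbert's
irreducibility theorem. The geometric monodromy group has finite index in
$O(T_p)$, so no nonzero vector of $T_p\otimes\Q_\ell$ has a finite
$H$-orbit. Thus $X_s$ has geometric Picard number $17$. The abelian
surface of the rational point $f_0(s)$ then has geometric Picard number
$1$, so its geometric endomorphism ring is $\Z$.
\end{proof}

\section{Level $5$}

\subsection{Parametrization}

We use fibers $\I_5,\I_5,\I_5,\I_3$ and a section of height $2/15$. Put
\[
h=t(t-1),\qquad m=\alpha t+\beta,\qquad g=m+\gamma .
\]

\begin{theorem}\label{t5}
The family with $a_1=g+h$, $a_2=hm$ and $a_3=h^2m$ is admissible of
level $5$.
\end{theorem}

\subsection{Analysis}

We apply Lemma~\ref{fibers}(c) at $t=0$ and $t=1$, and (b) at the root of
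$m$. At $t=\infty$ we apply (e): the polynomial $a_2-gh=-\gamma h$ has
degree $2$, and the coefficient of $t^6$ in $h^2(a_2-gh)+a_2^2$ is
$\alpha^2-\gamma$. The nonvanishing conditions hold at
$(\alpha,\beta,\gamma)=(1,1,2)$, where $a_1=t^2+3$. These four points are
all the zeros of $a_3$, and $P$ generates each of the four component
groups. By \eqref{height},
\[
\hh(P)=4-\tfrac65-\tfrac65-\tfrac45-\tfrac23=\tfrac2{15}.
\]
So $N$ has rank $17$ and discriminant $5^3\cdot3\cdot\frac2{15}=50$. The
root lattice $A_4^3\oplus A_2$ gives a hyperplane in $W/5W$ whose radical
has dimension $3$. So the radical of $W/5W$ has dimension at least $2$,
which proves (ii).

For (iii), the labeled fibers at $0,1,\infty$ determine the coordinate
$t$, and the condition that $a_1$ be monic fixes the scaling. Then $a_1$
and $a_2$ determine $g$ and $m$. This proves Theorem~\ref{t5}.

\section{Level $7$}

\subsection{Parametrization}

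We use sections of heights $7/60$ and $7/6$. Put $c=\alpha(\alpha+1)$ and
\[
l=(\alpha+1)t+\beta,\qquad m=\alpha t+\gamma,\qquad k=l-m-c,\qquad
g=ct,\qquad h=(t-1)k.
\]

\begin{theorem}\label{t7}
The family with
\[
a_1=g+h,\qquad a_2=tlm,\qquad a_3=a_2h,\qquad
Q=\big(t(t-1)lm,\ t^2(t-1)lm^2\big)
\]
is admissible of level $7$.
\end{theorem}

\subsection{Analysis}

At $Q$ we have $y+a_1x+a_3=t^2(t-1)l^2m$ and $x+a_2=t^2lm$. Hence $Q$
satisfies \eqref{weier}, and
\[
\psi(Q)=t^2(t-1)lm(l+m),\qquad \xi(Q)=x(Q)\,tm\big(a_1-(3t-1)l\big).
\]
The polynomials $a_2$ and $gh$ have the same leading term $ct^3$, so
$a_2-gh$ vanishes to order at least $2$ at infinity.

For the nonvanishing conditions take $(\alpha,\beta,\gamma)=(1,1,1)$. Then
\[
l=2t+1,\quad m=t+1,\quad k=t-2,\quad a_1=t^2-t+2,\quad a_2-gh=9t^2-3t .
\]
The polynomial $a_1$ has no real root, and $a_2$ is positive at $t=1$ and
$t=2$. The coefficient of $t^6$ in $h^2(a_2-gh)+a_2^2$ is $13$. The form
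$\psi(Q)$ has degree $6$, and at the root $-2/3$ of $l+m$ we have
$a_1-(3t-1)l=19/9$. So Lemma~\ref{fibers} gives the following table, and
$P$ and $Q$ meet the identity components of all other fibers.
\[
\begin{array}{c|cccccc}
&t=\infty&t=0&l=0&m=0&t=1&k=0\\ \hline
\text{case}&\text{(e)}&\text{(d)}&\text{(b)}&\text{(b)}&\text{(a)}&\text{(a)}\\
\text{fiber}&\I_5&\I_4&\I_3&\I_3&\I_2&\I_2\\
P&1&1&1&1&1&1\\
Q&0&2&1&1&1&0\\
P+Q&1&1&0&1&0&1
\end{array}
\]
The last row follows from the group law, except at the two $\I_3$ fibers,
where a sign must be decided. On those fibers the node is the only affine
point with $x=0$. By \eqref{sum}, $x(P+Q)=-tmk$, which vanishes at the root of
$m$ and not at the root of $l$. This decides the sign, and also shows that
$P+Q$ is disjoint from $O$. Now \eqref{height} gives
\[
\hh(P)=\tfrac7{60},\qquad \hh(Q)=\tfrac76,\qquad \hh(P+Q)=\tfrac{77}{60}.
\]
So \eqref{test} holds, and we have (i) and (ii).

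For (iii), the coordinate $t$ and the scaling are fixed as in level $5$.
Then $m=y(Q)/(t\,x(Q))$ and $l=a_2/(tm)$ are determined. This proves
Theorem~\ref{t7}.

\section{Level $11$}

\subsection{Parametrization}

We use sections of heights $11/30$ and $11/12$. The equation
\begin{equation}\label{eleven}
(\beta\gamma-\beta-1)(\beta\delta-\beta-1)+\alpha\beta(\gamma-\delta)
-\beta\delta-\gamma-\delta=\alpha(\alpha+1)
\end{equation}
is linear in $\delta$, and defines $\delta\in\Q(\alpha,\beta,\gamma)$. Put
\begin{align*}
l&=(\alpha+1)t-\delta,& w_1&=t+\beta\delta,& k_2&=t+\beta,\\
m&=\alpha t+\gamma,& w_2&=t+\beta\gamma,& k_4&=t+\beta(\gamma+\delta-1)-1 .
\end{align*}
Then $e=w_1w_2-k_2k_4$ is monic of degree $1$.

\begin{theorem}\label{t11}
The family with
\[
a_1=lw_2-mw_1-k_4,\qquad a_2=lme,\qquad a_3=lmk_2k_4^2,\qquad
Q=\big(lmk_2k_4,\ lm^2k_2k_4w_1\big)
\]
is admissible of level $11$.
\end{theorem}

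\subsection{Analysis}

At $Q$ we have $y=xmw_1$, $y+a_1x+a_3=xlw_2$ and $x+a_2=lmw_1w_2$. Hence
$Q$ satisfies \eqref{weier}, and
\[
\psi(Q)=x(Q)\,(lw_2+mw_1),\qquad
\xi(Q)=x(Q)\,m\big(a_1w_1-l(k_2k_4+2w_1w_2)\big).
\]
Both vanish at $t=0$, since there $lw_2=-mw_1=-\beta\gamma\delta$ and
$lk_2=-w_1$. Next,
\[
h=k_2k_4^2/e,\qquad g=lw_2-mw_1-k_4w_1w_2/e .
\]
In the expansion of $g$ at infinity the term in $t^2$ cancels, and the
coefficient of $t$ is the left side of \eqref{eleven}. So $a_2$ and $gh$
have the same leading term $\alpha(\alpha+1)t^3$, and $a_2-gh$ vanishes
to order at least $2$ at infinity.

For the nonvanishing conditions take $(\alpha,\beta,\gamma)=(3,1,-1)$.
The coefficient of $\delta$ in \eqref{eleven} is $-8$, and $\delta=-1$.
We find
\begin{gather*}
l=4t+1,\quad m=3t-1,\quad k_2=t+1,\quad k_4=t-4,\quad e=t+5,\quad
w_1=w_2=t-1,\\
a_1=t^2+2,\qquad g=6(2t+1)(t-1)/(t+5),\qquad \psi(Q)=7t(t-1)\,x(Q).
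\end{gather*}
The polynomial $a_1$ has no real root, and $a_2$ is positive at $t=-1$
and $t=4$. At infinity, $a_2=12t^3+59t^2+\cdots$ and
$gh=12t^3-210t^2+\cdots$, so $h^2(a_2-gh)+a_2^2$ has leading term
$413t^6$. At $t=0$ the form $q$ of Lemma~\ref{node} is $Y^2+2XY-7X^2$,
whose discriminant $32$ is not a square. At $t=1$ the last factor of
$\xi(Q)$ equals $30$. We obtain the following table, and $P$ and $Q$ meet
the identity components of all other fibers.
\[
\begin{array}{c|cccccc}
&t=\infty&k_4=0&l=0&m=0&k_2=0&t=0\\ \hline
\text{case}&\text{(e)}&\text{(a)}&\text{(b)}&\text{(b)}&\text{(a)}&\text{Lemma \ref{node}}\\
\text{fiber}&\I_5&\I_4&\I_3&\I_3&\I_2&\I_2\\
P&1&2&1&1&1&0\\
Q&0&1&1&1&1&1\\
P+Q&1&1&0&1&0&1
\end{array}
\]
The last row is found as in level $7$, from $x(P+Q)=-mk_4w_1$. Again
$P+Q$ is disjoint from $O$, and
\[
\hh(P)=\tfrac{11}{30},\qquad \hh(Q)=\tfrac{11}{12},\qquad
\hh(P+Q)=\tfrac{77}{60}.
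\]
So \eqref{test} holds, and we have (i) and (ii).

For (iii), the labeled fibers at $0$ and $\infty$ determine $t$ up to a
scalar. The function $x(Q)/a_2=k_2k_4/e$ does not depend on the scaling
of \eqref{weier} and is asymptotic to $t$ at infinity, so $t$ is determined. Since
$a_1$ is monic, the scaling is determined too. Then $\alpha$ is the
leading coefficient of $y(Q)/x(Q)$, and the labeled roots of $k_2$ and
$m$ give $\beta$ and $\gamma$. This proves Theorem~\ref{t11}.

\section{Level $13$}

\subsection{Parametrization}

We use sections of heights $13/60$ and $13/6$. Put
\begin{align*}
z_1&=t,& w_1&=\alpha t+1,& k_4&=\beta t+1,\\
z_2&=(\alpha-\beta)(\gamma-1),& w_2&=\beta t+\gamma,& k_5&=\alpha t+\gamma,
\end{align*}
and write $z=z_1z_2$ and $w=w_1w_2$. Then $w-z=k_4k_5$. We look for
polynomials $l,m,c,d$ of degree at most $1$ such that, with $g=k_4c$ and
$h=k_5d$,
\begin{equation}\label{thirteen}
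z_2^2w_2\,l-z_1^2w_1\,m=zg+wh
\end{equation}
identically in $t$, and
\begin{equation}\label{atone}
z_2^2w_2\,l+z_1^2w_1\,m=0,\qquad z_1w_1(g+h)=z_2(z+2w)\,l
\qquad\text{at } t=1 .
\end{equation}
These are seven homogeneous linear equations in eight unknown
coefficients. We shall see that they have a unique solution over
$\Q(\alpha,\beta,\gamma)$ with $d(1)=1$.

\begin{theorem}\label{t13}
For this solution, the family with
\[
a_1=g+h,\qquad a_2=lmk_4k_5,\qquad a_3=a_2h,\qquad
Q=\big(lmz,\ lm^2z_1^2w_1\big)
\]
is admissible of level $13$.
\end{theorem}

\subsection{Analysis}

At $Q$ we have $x+a_2=lmw$, and \eqref{thirteen} gives
$y+a_1x+a_3=l^2mz_2^2w_2$. Hence $Q$ satisfies \eqref{weier}, and
\[
\psi(Q)=lm\big(z_2^2w_2l+z_1^2w_1m\big),\qquad
\xi(Q)=lm^2z_1\big(a_1z_1w_1-z_2(z+2w)l\big).
\]
Both vanish at $t=1$, by \eqref{atone}.

Take $(\alpha,\beta,\gamma)=(1,2,2)$, so that
\[
z_2=-1,\quad w_1=t+1,\quad w_2=2t+2,\quad k_4=2t+1,\quad k_5=t+2 .
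\]
At $t=1$, equations \eqref{thirteen} and \eqref{atone} read
\[
4l-2m=24d-3c,\qquad 4l+2m=0,\qquad 6(c+d)=-15l .
\]
So the values of $(l,m,c,d)$ at $t=1$ are proportional to
$(54,-108,-136,1)$. A solution with $d(1)=0$ is therefore divisible by
$t-1$, and gives a linear relation among
\[
t+1,\qquad t^2(t+1),\qquad t(2t+1),\qquad (t+1)^2(t+2).
\]
These polynomials are independent, so such a solution is zero. Hence the
seven equations, together with $d(1)=1$, form a nonsingular square system
at $(1,2,2)$. They therefore have a unique solution over
$\Q(\alpha,\beta,\gamma)$, and it is regular at this point. Its value there is
\[
l=42t+12,\qquad m=10t-118,\qquad c=-68(t+1),\qquad d=6-5t .
\]

The roots of $k_5,k_4,l,m,d$ are $-2,-\frac12,-\frac27,\frac{59}5,\frac65$.
They are distinct from one another, from $1$, and from the root of $c$. The
polynomial $a_1=-141t^2-208t-56$ has discriminant $2^5\cdot5\cdot73$, so
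it has no rational root. We have $a_2-gh=k_4k_5(lm-cd)$, and $lm-cd=1396$ at
$t=-\frac12$. At $t=\frac65$ the numbers $a_1$ and $a_2$ both have
$17$-adic valuation $1$, so $a_1^2+4a_2\ne0$ there. Finally,
\begin{align*}
\psi(Q)&=2lm\,(t-1)(t+1)(5t^2-54t-12),\\
\xi(Q)&=-lm^2\,t\,(t-1)(141t^3+322t^2+244t+48).
\end{align*}
The cubic factor does not vanish at $-1$. The quadratic factor is
irreducible over $\Q$, and does not divide the cubic because $5\nmid141$.
So the common zeros are $t=1$ and the roots of $l$ and $m$. At $t=1$ the
form $q$ of Lemma~\ref{node} is $Y^2-405XY+34992X^2$, whose discriminant
$3^7\cdot11$ is not a square. We obtain the following table, and $P$ and
$Q$ meet the identity components of all other fibers.
\[
\begin{array}{c|cccccc}
&k_5=0&k_4=0&l=0&m=0&d=0&t=1\\ \hline
\text{case}&\text{(c)}&\text{(d)}&\text{(b)}&\text{(b)}&\text{(a)}&\text{Lemma \ref{node}}\\
\text{fiber}&\I_5&\I_4&\I_3&\I_3&\I_2&\I_2\\
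P&2&1&1&1&1&0\\
Q&0&0&1&1&0&1\\
P+Q&2&1&0&1&1&1
\end{array}
\]
The last row is found as in level $7$, from
$x(P+Q)=-mk_4k_5hw_1/z_2^2$. This polynomial has degree $6$, so $P+Q$
meets $O$ exactly once, at $t=\infty$. By \eqref{height},
\begin{align*}
\hh(P)&=4-\tfrac65-\tfrac34-\tfrac23-\tfrac23-\tfrac12=\tfrac{13}{60},\\
\hh(Q)&=4-\tfrac23-\tfrac23-\tfrac12=\tfrac{13}6,\\
\hh(P+Q)&=6-\tfrac65-\tfrac34-\tfrac23-\tfrac12-\tfrac12=\tfrac{143}{60}.
\end{align*}
So \eqref{test} holds, and we have (i) and (ii).

For (iii), the point $t=1$ is labeled, and $t=\infty$ is the point where
$P+Q$ meets $O$. The point $t=0$ is the only other zero of
$x(Q)/a_2=z/(k_4k_5)$. So the coordinate $t$ is determined. The zeros of
$y(Q)/x(Q)=mz_1w_1/z_2$ give the root of $w_1$, and hence $\alpha$. The
labeled roots of $k_4$ and $k_5$ then give $\beta$ and $\gamma$. This
proves Theorem~\ref{t13}, and completes the proof of Theorem~\ref{main}.

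\end{document}
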